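\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\MG}{\mathrm{PSL}(2,\mathbb{Z})}
\newcommand{\PGL}{\mathrm{PGL}(3,\mathbb{R})}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\GG}{\mathscr{G}}
\newcommand{\FF}{\mathscr{F}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\T}{\mathsf{T}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Schwartz representations as limits of Anosov representations]{A short proof that Schwartz representations\\ are limits of Anosov representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barbot, Lee and Val\'erio proved that each of the representations of the modular group which Schwartz obtained from Pappus Theorem can be deformed into Anosov representations. We give a short and self-contained proof of their two main theorems. Discreteness comes from a ping-pong between two quadrilaterals. The Anosov property comes from inserting a small dilation after each factor of a word and applying the chain rule. The extension from the index $2$ subgroup to the whole modular group comes from a dimension count and the computation of one trace.
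\end{abstract}

\maketitle

\section{Introduction}

The purpose of this work is to explain, with as little machinery as possible, why the representations of the modular group introduced by Schwartz \cite{S93} are limits of Anosov representations in the sense of Labourie \cite{Lab} and Guichard--Wienhard \cite{GW}.

Write $\MG=\langle\, I,R\mid I^2=R^3=1\,\rangle$ and $R'=IRI$. The subgroup of index $2$ in $\MG$ is
\[
\Gamma_o=\langle R\rangle*\langle R'\rangle\cong\mathbb{Z}/3\mathbb{Z}*\mathbb{Z}/3\mathbb{Z}.
\]
Let $\GG$ be the group of projective transformations and dualities of the real projective plane. By iterating Pappus Theorem, Schwartz attached to every convex marked box $[\Theta]$ a representation $\rho_\Theta:\MG\to\GG$, which sends $\Gamma_o$ into $\PGL$. It is not Anosov, although Zhu and Zimmer \cite[Section 13]{ZZ} showed that it is relatively Anosov. Set
\[
\RR=\{(\varepsilon,\delta)\in\mathbb{R}^2\mid
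e^{-\delta}\cosh\varepsilon-\sinh\varepsilon\ge1\ \text{ and }\ e^{\delta}\cosh\varepsilon-\sinh\varepsilon\ge1\},
\]
and let $\RR^\circ$ be the interior of $\RR$. Building on Val\'erio's thesis, Barbot, Lee and Val\'erio \cite[Theorems 1.1 and 1.2]{BLV} obtained the two results that we reprove here.

\begin{theorem}\label{thm:main}
Every convex marked box $[\Theta]$ determines a family of representations $\rho^\lambda_\Theta:\Gamma_o\to\PGL$, indexed by $\lambda=(\varepsilon,\delta)\in\mathbb{R}^2$, with the following properties:
\begin{enumerate}
\item For $\lambda=(0,0)$, it is the restriction of $\rho_\Theta$ to $\Gamma_o$.
\item For $\lambda\in\RR$, it is discrete and faithful.
\item For $\lambda\in\RR^\circ$, it is Anosov.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:main2}
For every convex marked box $[\Theta]$, one can find $\varepsilon_0<0$ and an analytic function $\delta_h:\,]\varepsilon_0,0]\to\mathbb{R}$ such that, with $\lambda=(\varepsilon,\delta_h(\varepsilon))$:
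\begin{enumerate}
\item For $\varepsilon_0<\varepsilon\le0$, the representation $\rho^\lambda_\Theta$ extends to a representation $\bar\rho^\lambda_\Theta:\MG\to\GG$, which sends $I$ to a polarity and depends continuously on $\varepsilon$.
\item For $\varepsilon=0$, this extension is $\rho_\Theta$.
\item For $\varepsilon_0<\varepsilon<0$, the representation $\rho^\lambda_\Theta$ is Anosov.
\end{enumerate}
\end{theorem}

The proof in \cite{BLV} deforms Schwartz's group of operations on marked boxes, labels the leaves of a geodesic lamination by an orbit of the deformed group, and follows the Hilbert metrics of the labels and of their dual boxes along the geodesic flow. The extension is then obtained from two determinant computations and the implicit function theorem. More recently, Schwartz \cite{S26} studied the curve of Theorem \ref{thm:main2} globally by computer algebra, relying on \cite{BLV} for the Anosov property.

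We keep the family $\rho^\lambda_\Theta$ of \cite{BLV}, and the observation, due to \cite{S93} and \cite{BLV}, that certain boxes are nested. However, we need only two boxes, and we use no operations on boxes, no lamination and no Hilbert metric. All the estimates come from Lemma \ref{lem:dilation}, whose idea is the following: if there is room to dilate by a factor $\mu>1$ after each of $n$ maps without leaving a bounded domain, then their composition contracts by $\mu^{-n}$, up to a constant. The dilation is borrowed from the proof of the Earle--Hamilton fixed point theorem for holomorphic maps \cite{EH}. The conclusion of the lemma is classical, and goes back to Birkhoff \cite{Bir}.

General criteria deriving the Anosov property from strict nesting are due to Bochi--Potrie--Sambarino \cite[Theorem 5.9]{BPS} and Dey--Kapovich \cite{DK}. Our argument is in their spirit, but it uses neither of them: we check the definition directly, and we quote only the standard facts on Fuchsian groups recalled in Section \ref{sec:anosov}. For Theorem \ref{thm:main2}, the equation of the curve appears in \cite{BLV}, and its formulation by traces in \cite{S26}. We derive it by hand, and two inequalities then locate the whole curve.

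The paper is arranged as follows. Sections \ref{sec:schwartz} and \ref{sec:anosov} recall Schwartz representations and Anosov representations. In Section \ref{sec:family}, we define $\rho^\lambda_\Theta$ and play ping-pong. Section \ref{sec:dilation} contains the contraction lemma, which we apply in Section \ref{sec:proof} to finish the proof of Theorem \ref{thm:main}. Section \ref{sec:extension} is devoted to Theorem \ref{thm:main2}.

\section{Schwartz representations}\label{sec:schwartz}

Let $V=\mathbb{R}^3$, with coordinates $(x,y,z)$. We represent the points of $\PP(V)$ and, via the dot product, its lines by non-zero vectors. The lines form the dual plane $\PP(V^*)$, and $\FF\subset\PP(V)\times\PP(V^*)$ denotes the set of incident pairs, or flags. An invertible symmetric matrix $S$ defines a \emph{polarity}. This is the involution in $\GG$ that sends the point $a$ to the line $Sa$, and the line $X$ to the point $S^{-1}X$. It conjugates a projective transformation $M$ to $S^{-1}(M^\T)^{-1}S$.

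A \emph{convex marked box} $[\Theta]$ is a convex quadrilateral $pqrs$ with a point $t$ inside the side $pq$ and a point $b$ inside the side $rs$. We choose coordinates in which
\begin{gather*}
p=(-1,1,0),\quad q=(1,1,0),\quad r=(1,0,1),\quad s=(-1,0,1),\\
t=(u,1,0),\quad b=(v,0,1),\qquad u,v\in\,]-1,1[.
\end{gather*}
The numbers $u,v$ are called $\zeta_t,\zeta_b$ in \cite{BLV}, and the box is \emph{special} if $u=v=0$. The three collinear points provided by Pappus Theorem are:
\begin{equation}\label{eq:m}
\begin{aligned}
m_1&=(1-v)t+(1-u)r=(1-v)q+(1-u)b,\\
m_2&=p+r=q+s,\\
m_3&=(1+v)t+(1+u)s=(1+v)p+(1+u)b.
\end{aligned}
\end{equation}
By definition, $\rho_\Theta(R)$ is the projective transformation sending $(p,q,r,s;t,b)$ to $(m_1,m_3,q,p;m_2,t)$, and $\rho_\Theta(I)$ is the polarity sending these six points to the lines $(bq,bp,ts,tr;rs,pq)$. Their matrices are:
\[
A=A_{u,v}=\begin{pmatrix}uv-1&u(1-uv)&v-u\\ v-u&1-uv&uv-1\\0&1-u^2&0\end{pmatrix},
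\qquad
D=\begin{pmatrix}1&-u&-v\\-u&1&uv\\-v&uv&1\end{pmatrix}.
\]
Indeed,
\begin{equation}\label{eq:A}
\begin{aligned}
Ap&=(1+u)m_1,&A(-r)&=(1+u)(1-v)q,&At&=(1-u^2)m_2,\\
Aq&=(1-u)m_3,&A(-s)&=(1-u)(1+v)p,&Ab&=-(1-v^2)t,
\end{aligned}
\end{equation}
and the images of the six points under $D$ are non-zero multiples of $(-1,1,v)$, $(1,1,-v)$, $(1,-u,1)$, $(-1,u,1)$, $(0,1,0)$, $(0,0,1)$. The matrix of $\rho_\Theta(R')$ is then
\[
B=D^{-1}(A^\T)^{-1}D.
\]

Two symmetries will shorten the computations. Put
\[
\Pi(x,y,z)=(x,z,y),\qquad N(x,y,z)=(x,y,-z),\qquad \Delta=(1-u^2)(1-v^2).
\]
Multiplying out, we find $A_{u,v}\,\Pi A_{v,u}\Pi=\Delta\,\mathrm{Id}$ and
\[
A^\T D=(1-u^2)\begin{pmatrix}-1&v&v\\-v&1&1\\v&-1&-v^2\end{pmatrix}=DNA_{u,-v}N.
\]
In other words:
\begin{equation}\label{eq:sym}
A^{-1}=\Delta^{-1}\,\Pi A_{v,u}\Pi\qquad\text{and}\qquad B^{-1}=NA_{u,-v}N.
\end{equation}
In particular $\tr A=\tr A^{-1}=0$. Hence $A^3$ is scalar, and $A$ has three distinct complex eigenvalues, exactly one of which is real. The same is true of $B$.

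\section{Anosov representations}\label{sec:anosov}

We realize $\Gamma_o$ as a convex cocompact Fuchsian group with limit set $\Lambda$, and we fix $o\in\mathbb{H}^2$. A word in the letters $R^{\pm1},R'^{\pm1}$ is \emph{reduced} if it alternates between the two factors of $\Gamma_o$. We will use the following standard facts (see e.g.\ Bridson--Haefliger \cite[Chapter III.H]{BH}).
\begin{itemize}
\item The group $\Gamma_o$ acts cocompactly on the convex hull of $\Lambda$. The map $g\mapsto go$ is a quasi-isometric embedding, and it identifies $\Lambda$ with the space of infinite reduced words.
\item (Morse Lemma) A quasi-geodesic ray in $\mathbb{H}^2$ lies at finite Hausdorff distance from the geodesic ray with the same origin and endpoint, with a bound depending only on the quasi-geodesic constants.
\end{itemize}

Given $\rho:\Gamma_o\to\PGL$, a partition of unity provides a continuous $\rho$-equivariant family $(\|\cdot\|_\omega)_{\omega\in\mathbb{H}^2}$ of Riemannian metrics on the disjoint union of $\PP(V)$ and $\PP(V^*)$. By cocompactness, the next definition does not depend on this choice.

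\begin{definition}\label{def:anosov}
The representation $\rho$ is \emph{Anosov} if there are a continuous equivariant map $\Phi=(\varphi,\varphi^*):\Lambda\to\FF$ and constants $C,\kappa>0$ such that:
\begin{enumerate}
\item[$(i)$] $\varphi(\xi)\notin\varphi^*(\xi')$ whenever $\xi\ne\xi'$;
\item[$(ii)$] for every unit speed geodesic $c$ with endpoints $c_-,c_+\in\Lambda$, and every vector $w$ tangent to $\PP(V)$ at $\varphi(c_+)$ or to $\PP(V^*)$ at $\varphi^*(c_+)$,
\[
\|w\|_{c(\tau)}\ge C^{-1}e^{\kappa\tau}\|w\|_{c(0)}\quad\text{for all }\tau\ge0.
\]
\end{enumerate}
\end{definition}

This is \cite[Definition 6.1]{BLV}, with continuity and transversality made explicit. The contraction at $\varphi^*(c_-)$ required there is item $(ii)$ for the reversed geodesic.

\section{A family of discrete representations of $\Gamma_o$}\label{sec:family}

For $\lambda=(\varepsilon,\delta)$, we set $\alpha=e^{-\delta}\cosh\varepsilon$, $\beta=-\sinh\varepsilon$, $\gamma=e^{\delta}\cosh\varepsilon$, so that $\alpha\gamma-\beta^2=1$, and
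\[
\Sigma=\Sigma_\lambda=\begin{pmatrix}1&0&0\\0&\alpha&\beta\\0&\beta&\gamma\end{pmatrix},
\qquad B_\lambda=\Sigma^{-1}B\Sigma.
\]
We define $\rho^\lambda_\Theta$ by
\[
\rho^\lambda_\Theta(R)=A\qquad\text{and}\qquad\rho^\lambda_\Theta(R')=B_\lambda.
\]
These are the representations of \cite[Sections 7.2 and 10]{BLV}. Item (1) of Theorem \ref{thm:main} holds because $\Sigma_{(0,0)}=\mathrm{Id}$.

The region $\RR$ is given by $\alpha+\beta\ge1$ and $\beta+\gamma\ge1$. Since $\alpha$ and $\gamma$ are strictly monotone in $\delta$, its interior is given by the strict inequalities. Moreover $\min(\alpha,\gamma)+\beta\le e^{-\varepsilon}$, so that $\beta\ge0$ on $\RR$ and $\beta>0$ on $\RR^\circ$.

Consider the two disjoint open quadrilaterals:
\begin{align*}
U&=\{[x:y:z]\mid yz>0,\ |x|<|y|+|z|\},\\
W&=\{[x:y:z]\mid yz<0,\ |x|<|y|+|z|\}.
\end{align*}
They are the projections of the interiors of the convex cones spanned by $p,q,r,s$ and by $p,q,-r,-s$, respectively. Each is preserved by $\Pi$, and they are exchanged by $N$.

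\begin{lemma}\label{lem:pingpong}
If $\lambda\in\RR$, then $A^{\pm1}W\subset U$ and $B_\lambda^{\pm1}U\subset W$. If $\lambda\in\RR^\circ$, then furthermore $B_\lambda^{\pm1}\overline U\subset W$.
\end{lemma}

\begin{proof}
By \eqref{eq:m} and \eqref{eq:A}, the matrix $A$ sends $p,q,-r,-s$ into the cone spanned by $p,q,r,s$. So $AW\subset U$, for all values of $u,v$. The symmetries \eqref{eq:sym} then give $A^{-1}W\subset U$ and $B^{\pm1}U\subset W$.

If $\Sigma(x,y,z)=(x,y',z')$, then
\[
y'=\alpha y+\beta z,\qquad z'=\beta y+\gamma z,\qquad y'+z'=(\alpha+\beta)y+(\beta+\gamma)z.
\]
Hence $\Sigma U\subset U$ on $\RR$, and $\Sigma\overline U\subset U$ on $\RR^\circ$. Finally, $\Sigma^{-1}=N\Sigma_{(\varepsilon,-\delta)}N$ and $\RR$ is invariant under $\delta\mapsto-\delta$, so $\Sigma^{-1}W\subset W$ on $\RR$. The lemma follows by composing these inclusions.
\end{proof}

\begin{proposition}
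If $\lambda\in\RR$, then $\rho^\lambda_\Theta$ is discrete and faithful.
\end{proposition}

\begin{proof}
Fix $a\in W$. The elements $M\in\PGL$ such that $A^jMA^{-j}(a)\in W$ for $j=0,1,2$ form a neighborhood of the identity. If $g\neq1$, then one of the three conjugates $R^jgR^{-j}$ has a reduced word that begins and ends with a power of $R$. By Lemma \ref{lem:pingpong}, its image sends $W$ into $U$. Therefore $\rho^\lambda_\Theta(g)$ is outside that neighborhood.
\end{proof}

\section{A contraction lemma}\label{sec:dilation}

In this section, lengths and derivatives refer to a Euclidean structure on an affine chart of a projective plane.

\begin{lemma}\label{lem:dilation}
Let $\Omega$ be a bounded open subset of the chart, and let $K\subset\Omega$ be a non-empty compact set. There are constants $C,\mu>1$ such that, whenever $g=f_n\cdots f_1$ is a product of projective transformations with $f_j(\Omega)\subset K$, we have
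\[
\|g'(a)\|\le C\mu^{-n}\quad\text{for all }a\in K.
\]
\end{lemma}

\begin{proof}
Let $L$ be the diameter of $\Omega$, and let $\eta>0$ be smaller than the distance from $K$ to the complement of $\Omega$. We set $C=L/\eta$ and $\mu=1+\eta/L$.

First, \emph{any} projective transformation $f$ with $f(\Omega)\subset\Omega$ satisfies $\|f'(a)\|\le C$. Indeed, for some linear form $\ell$,
\[
f(a+w)-f(a)=\frac{f'(a)w}{1+\ell(w)}.
\]
Let $|w|=\eta$, and choose the sign of $w$ so that $\ell(w)\le0$. The segment $[a,a+w]$ lies in $\Omega$, so the denominator does not vanish along it. Thus $0<1+\ell(w)\le1$ and $|f'(a)w|\le L$.

Now let $a_j=f_j\cdots f_1(a)\in K$, and let $H_j$ be the dilation with center $a_j$ and ratio $\mu$. It moves the points of $K$ by at most $\eta$, so $H_jf_j(\Omega)\subset\Omega$. The previous bound therefore applies to
\[
f=H_nf_n\cdots H_1f_1.
\]
Since $H_j$ fixes $a_j$, the chain rule gives $f'(a)=\mu^ng'(a)$.
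\end{proof}

\section{A family of Anosov representations}\label{sec:proof}

Throughout this section, $\lambda\in\RR^\circ$ and $\rho=\rho^\lambda_\Theta$. Let $U^*\subset\PP(V^*)$ be the set of lines that miss $\overline W$. It is the open convex quadrilateral
\[
U^*=\{[X_1:X_2:X_3]\mid |X_1|<X_2,\ |X_1|<-X_3\},
\]
and its closure is the set of lines that miss $W$. Let
\[
\EE=\{R^iR'^j\mid i,j=\pm1\}.
\]
For $e\in\EE$, Lemma \ref{lem:pingpong} gives $\rho(e)\overline U\subset U$ and $\rho(e)^{-1}\overline W\subset W$. The latter inclusion implies $\rho(e)\overline{U^*}\subset U^*$. Since $\EE$ is finite, there are compact convex sets $K\subset U$ and $K^*\subset U^*$ such that
\[
\rho(e)\overline U\subset K\quad\text{and}\quad\rho(e)\overline{U^*}\subset K^*\quad\text{for all }e\in\EE.
\]
The sets $U$ and $U^*$ are bounded in suitable affine charts, so Lemma \ref{lem:dilation} applies to both. It provides $C,\mu>1$ such that:
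\begin{equation}\label{eq:key}
\|\rho(e_1\cdots e_n)'\|\le C\mu^{-n}\ \text{ on }K\text{ and on }K^*,\quad\text{for all }e_1,\dots,e_n\in\EE.
\end{equation}

\subsection{The equivariant map}

The compact set $\mathcal K=(K\times K^*)\cap\FF$ is sent into itself by $\rho(\EE)$. It is non-empty, because it contains the images under $\rho(\EE)$ of the flag $(t,pq)\in\overline U\times\overline{U^*}$. Each infinite reduced word $\xi\in\Lambda$ can be written in exactly one way as
\[
\xi=g_0e_1e_2\cdots,\qquad g_0\in\{1,R',R'^{-1}\},\quad e_j\in\EE.
\]
Put $g_n=g_0e_1\cdots e_n$. The compact sets $\rho(g_n)\mathcal K$ are nested. By \eqref{eq:key} and the convexity of $K$ and $K^*$, their diameters are $O(\mu^{-n})$, uniformly in $\xi$. We define $\Phi(\xi)=(\varphi(\xi),\varphi^*(\xi))\in\FF$ as their unique common point.

\begin{proposition}
The map $\Phi$ is continuous and equivariant, and it satisfies item $(i)$ of Definition \ref{def:anosov}.
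\end{proposition}

\begin{proof}
All the words with prefix $g_n$ are sent into $\rho(g_n)\mathcal K$, whence the continuity. If $g\in\Gamma_o$ and $n$ is large, then $gg_n$ is a prefix of $g\xi$ ending with $R'^{\pm1}$. So $\Phi(g\xi)\in\rho(g)\rho(g_n)\mathcal K$, and the equivariance follows.

Let $\xi\ne\xi'$. After translating the pair, and exchanging the two words if necessary, we may assume that $\xi$ begins with $R^{\pm1}$ and $\xi'$ with $R'^j$, where $j=\pm1$. Then $\varphi(\xi)$ lies in $U$ and $\varphi^*(\xi)$ misses $W$. On the other hand, $\varphi(\xi')$ lies in $B_\lambda^jU\subset W$, and $\varphi^*(\xi')$ misses $B_\lambda^jW\supset U$. Thus $\varphi(\xi)\notin\varphi^*(\xi')$ and $\varphi(\xi')\notin\varphi^*(\xi)$.
\end{proof}

\subsection{The Anosov property}

Let $c$, $w$ and $\tau$ be as in item $(ii)$ of Definition \ref{def:anosov}. All the constants below are independent of them, and $\asymp$ means equality up to a bounded factor. By cocompactness, we may assume that $c(0)$ is at bounded distance from $o$.

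Write $c_+=g_0e_1e_2\cdots$ as above. The points $g_no$ form a uniform quasi-geodesic ray ending at $c_+$. By the Morse Lemma, $c(\tau)$ is at bounded distance from some $g_no$, and the triangle inequality gives $n\ge\tau/L-L$ for a constant $L>0$. Let $w'=\rho(g_n)^{-1}w$. Since the metrics are continuous and equivariant,
\[
\|w\|_{c(0)}\asymp\|w\|_o=\|\rho(g_n)w'\|_o
\qquad\text{and}\qquad
\|w\|_{c(\tau)}\asymp\|w\|_{g_no}=\|w'\|_o.
\]
The vector $w'$ is based at the image of $e_{n+1}e_{n+2}\cdots$ under $\varphi$ or $\varphi^*$, which lies in $K$ or $K^*$. So \eqref{eq:key} bounds $\|w\|_{c(0)}$ by a constant times $\mu^{-\tau/L}\|w\|_{c(\tau)}$. This is item $(ii)$, and Theorem \ref{thm:main} is proved. \qed

\section{Extension to the modular group}\label{sec:extension}

A polarity with matrix $S$ exchanges $A$ and $B_\lambda$ by conjugation as soon as
\begin{equation}\label{eq:S}
A^\T SB_\lambda=S.
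\end{equation}
In that case, sending $I$ to this polarity extends $\rho^\lambda_\Theta$ to $\MG$. The matrix $D\Sigma$ always solves \eqref{eq:S}, but we need a symmetric solution. Set
\[
h(\lambda)=\Delta\,\bigl(\tr(AB_\lambda)-\tr((AB_\lambda)^{-1})\bigr).
\]

\begin{lemma}\label{lem:polarity}
If $\rho^\lambda_\Theta$ is irreducible and $h(\lambda)=0$, then \eqref{eq:S} has a non-zero symmetric solution. It is invertible, and unique up to scaling.
\end{lemma}

\begin{proof}
The solutions of \eqref{eq:S} form a vector space of dimension at least $3$, as it contains the independent matrices $D\Sigma B_\lambda^j$, $j=0,1,2$. Since $\det(AB_\lambda)=1$, the condition $h(\lambda)=0$ means that $AB_\lambda$ fixes a vector $w\neq0$. Let $w'=B_\lambda w$, so that $Aw'=w$. By irreducibility, $w$ and $w'$ are independent. Every solution $S$, viewed as a bilinear form, satisfies
\[
S(w',w)=S(Aw',B_\lambda w)=S(w,w').
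\]
Symmetry therefore imposes only two further linear conditions, and there is a symmetric solution $S\ne0$.

By \eqref{eq:S} and its transpose, $\ker S$ is invariant under $B_\lambda$ and $A$, hence trivial. If $S'$ is another symmetric solution, then $S'-\nu S$ is singular for some real $\nu$, as $3$ is odd, and so it vanishes.
\end{proof}

\begin{lemma}\label{lem:curve}
Suppose that $[\Theta]$ is not special. For each $\varepsilon\le0$, the function $h(\varepsilon,\cdot)$ has a unique zero $\delta_h(\varepsilon)$. The function $\delta_h$ is analytic, $\delta_h(0)=0$, and $(\varepsilon,\delta_h(\varepsilon))\in\RR^\circ$ for all $\varepsilon<0$.
\end{lemma}

\begin{proof}
Put
\[
P=u^2(1-v^2)+v^2(1-u^2),\qquad Q=uv\bigl(u^2(1-v^2)-v^2(1-u^2)\bigr),
\]
so that $P>0$ and $|Q|\le P$. By \eqref{eq:sym}, $\Delta B=N\Pi A_{-v,u}\Pi N$. Hence $\Delta AB_\lambda$ is the product of the two matrices
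\begin{align*}
A\Sigma^{-1}&=\begin{pmatrix}uv-1&*&(v-u)\alpha-u(1-uv)\beta\\ v-u&(1-uv)(\beta+\gamma)&-(1-uv)(\alpha+\beta)\\0&(1-u^2)\gamma&-(1-u^2)\beta\end{pmatrix},\\
\Delta B\Sigma&=\begin{pmatrix}-1-uv&(u+v)\alpha+v(1+uv)\beta&*\\0&-(1-v^2)\beta&-(1-v^2)\gamma\\-u-v&(1+uv)(\alpha+\beta)&(1+uv)(\beta+\gamma)\end{pmatrix},
\end{align*}
where the starred entries do not contribute to the trace. Using
\begin{align*}
(1-uv)(1+uv)&=\Delta+P,\\
u(u+v)(1-uv)+v(v-u)(1+uv)&=P-Q,\\
(1-v^2)(1-uv)+(1-u^2)(1+uv)&=2\Delta+P-Q,
\end{align*}
we add the seven remaining terms and get:
\begin{multline*}
\Delta\tr(AB_\lambda)=\Delta\bigl(1-\beta^2-(\alpha+\beta)^2-(\beta+\gamma)^2\bigr)\\
+P\bigl(1-(\alpha+\beta)^2\bigr)+(P-Q)\beta(1-\beta-\gamma).
\end{multline*}
Conjugation by $\Pi$ exchanges $u$ with $v$ in $D$ and $\alpha$ with $\gamma$ in $\Sigma$, and it turns $A_{u,v}$ into $\Delta A_{v,u}^{-1}$. So $\Delta\tr((AB_\lambda)^{-1})$ is given by the same formula with $u\leftrightarrow v$ and $\alpha\leftrightarrow\gamma$. This exchange fixes $\Delta$ and $P$ and changes the sign of $Q$. Subtracting,
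\begin{equation}\label{eq:h}
h=P(\gamma-\alpha)(\alpha+\beta+\gamma)+Q\beta(\alpha+\gamma+2\beta-2).
\end{equation}

For $\varepsilon\le0$ we have $\beta\ge0$, and therefore
\[
\frac{\partial h}{\partial\delta}=2P(\alpha^2+\gamma^2)+\beta\bigl(P(\alpha+\gamma)+Q(\gamma-\alpha)\bigr)\ge4P.
\]
Thus $h(\varepsilon,\cdot)$ has a unique zero, which is analytic in $\varepsilon$ by the implicit function theorem. Also $h(0,0)=0$.

Finally, let $\varepsilon<0$, and put $f_1=\alpha+\beta-1$ and $f_2=\beta+\gamma-1$. Then $f_1+f_2\ge2(e^{-\varepsilon}-1)>0$. Where $h$ vanishes, \eqref{eq:h} gives
\[
|f_2-f_1|=\frac{|Q|}{P}\,\frac{\beta}{\alpha+\beta+\gamma}\,(f_1+f_2)<f_1+f_2.
\]
So $f_1$ and $f_2$ are both positive, that is, $\lambda\in\RR^\circ$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
If $[\Theta]$ is special, then $D=\mathrm{Id}$ and $S=\Sigma$ is an invertible symmetric solution of \eqref{eq:S}. We take $\delta_h=0$ and any $\varepsilon_0<0$. Since $(\varepsilon,0)\in\RR^\circ$ for $\varepsilon<0$, the theorem follows from Theorem \ref{thm:main}.

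Suppose now that $[\Theta]$ is not special. We claim that $\rho_\Theta|_{\Gamma_o}$ is irreducible. The matrices $A$ and $B^{-1}=NA_{u,-v}N$ have the same real eigenvalue $\nu\ne0$, because $B^{-1}$ is conjugate to $A^\T$. For a common eigenvector $(x,y,z)$, their third rows give
\[
(1-u^2)y=\nu z=-(1-u^2)y,
\]
so $y=z=0$. Their first columns then give $v-u=v+u=0$, which is excluded. Hence $\rho_\Theta(\Gamma_o)$ fixes no point. As it is normalized by the polarity $\rho_\Theta(I)$, it fixes no line either.

Take $\delta_h$ from Lemma \ref{lem:curve} and $\lambda=(\varepsilon,\delta_h(\varepsilon))$. Irreducibility is an open condition, so $\rho^\lambda_\Theta$ is irreducible for all $\varepsilon$ in some interval $]\varepsilon_0,0]$. Lemma \ref{lem:polarity} provides the extension. By uniqueness, the polarity is that of $D$ when $\varepsilon=0$. It is continuous in $\varepsilon$, since it is the only solution of a closed condition in the compact space of non-zero symmetric matrices up to scaling. Item (3) follows from Lemma \ref{lem:curve} and Theorem \ref{thm:main}.
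\end{proof}

\begin{remark}
Although $\delta_h$ is defined for all $\varepsilon\le0$, one cannot take $\varepsilon_0=-\infty$ in general. Let $u=\sqrt{7/8}$, $v=0$ and $\lambda=(-\log3,0)$. Then $h(\lambda)=0$ and $B_\lambda=(N\Sigma)^{-1}A^{-1}(N\Sigma)$. The point $[4u:2:-1]$ is fixed by $A$ and by $N\Sigma$. However, the only line preserved by $A$, namely $[4u:-3:2]$, is not preserved by $N\Sigma$. So $\rho^\lambda_\Theta(\Gamma_o)$ fixes a point but no line, and no duality normalizes it.
\end{remark}

\end{document}
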